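\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\tr}{\operatorname{tr}}

\title{A Bruck--Ryser theorem for the generalized hexagons $(s,s^3)$,\\ similar root sublattices, and the cubic moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Bruck--Ryser theorem for generalized hexagons: if a hexagon of order $(s,s^3)$ or $(s^3,s)$ exists and $s\equiv1,2\pmod4$, then $s$ is a sum of two squares.  No automorphisms, subhexagons, or regular points are assumed.  The theorem excludes a set of values of $s$ of density $1/2$, beginning with the order $(6,216)$, although all these orders satisfy the Feit--Higman conditions and the Haemers--Roos inequality.

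The proof takes place in the smallest eigenspace of the point graph, which for $s=2$ carries the exceptional rank-$26$ lattice and the traceless Albert product.  For every $s$, the third moment of the points recovers the orthogonal projection onto the span of a neighbourhood.  Between the neighbourhoods of two opposite points, this projection induces a similarity of the root lattice $A_{s-2}^{\,s^3+1}$ with multiplier $s^3$, and Witt cancellation gives the result.  We also express the fourth moment through the second and third, and deduce that the traces at any point form an orthogonal array of strength $4$.
\end{abstract}

\section{Introduction}

Generalized $n$-gons are the geometries of points and lines for which the incidence graph has diameter $n$ and girth $2n$.  The case $n=3$ gives the projective planes, and the case $n=6$ the generalized hexagons.  We speak of order $(s,t)$ when there are $s+1$ points on each line and $t+1$ lines on each point; interchanging points and lines gives the order $(t,s)$.  Up to this duality, the known finite hexagons with $s,t\ge2$ are those of Tits \cite{Tits}.  They belong to the groups $G_2(q)$ and ${}^3D_4(q)$ and have the orders
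\[
        (q,q),\qquad (q,q^3),
\]
where $q$ is a prime power.  Whether other orders occur is a basic open problem; see \cite{VM} for background.

The classical restrictions for $s,t\ge2$ come from eigenvalues.  Feit and Higman \cite{FH} showed that $st$ is a square, by requiring the multiplicities to be integers.  Haemers and Roos \cite{HR} proved that $t\le s^3$.  A hexagon with
\begin{equation}\label{eq:extremal}
        s\ge2,\qquad t=s^3
\end{equation}
is called \emph{extremal}.  The order $(s,s^3)$ passes these tests for every integer $s\ge2$, so they do not distinguish prime powers from other integers.  For projective planes such a distinction is made by the theorem of Bruck and Ryser \cite{BR}.  The purpose of this paper is to prove the same condition for extremal hexagons.

\begin{maintheorem}\label{thm:BR}
Suppose that a generalized hexagon of order $(s,s^3)$ or $(s^3,s)$ exists.  If $s\equiv1$ or $2\pmod4$, then $s$ is a sum of two integer squares.  In particular, there is no such hexagon for
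\[
        s=6,\ 14,\ 21,\ 22,\ 30,\ 33,\ 38,\ 42,\ 46,\ 54,\ 57,\ \ldots .
\]
\end{maintheorem}

To our knowledge, no order $(s,s^3)$ had previously been excluded.  Nor do we know of an earlier theorem of Bruck--Ryser type for generalized $n$-gons with $n\ge4$ and $s,t\ge2$ that assumes nothing beyond the order.

Our starting point is H\"ohn's treatment \cite{Hohn} of the smallest extremal hexagon, whose uniqueness is due to Cohen and Tits \cite{CT}.  He shows that the hexagon of order $(2,8)$ and the even rank-$26$ lattice of determinant $3$ and minimum $4$ determine each other.  Deleting a line exposes the root lattice $A_1^{24}$, and the third moment of the $819$ points gives the traceless Albert product.  For general $s$ the rank is $s^5-s^3+s$, and we make no attempt to classify the corresponding lattices.  We keep the two local features, the root lattices and the third moment, and use them to obtain an obstruction to existence.

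Let $d$ be the distance in the point graph.  Two points at distance $3$ are \emph{opposite}.  For opposite points $x,y$, put
\[
        \mathcal P(x,y)=\{p:d(p,x)=1,\ d(p,y)=3\}.
\]
This set has $s-1$ points on each line through $x$.  Let $\Lambda(x,y)\subset\Z^{\mathcal P(x,y)}$ consist of the vectors with coordinate sum zero on each of these lines.  With the standard scalar product,
\[
        \Lambda(x,y)\cong A_{s-2}^{\,t+1}\cong\Lambda(y,x).
\]

\begin{maintheorem}\label{thm:similarity}
Let $x,y$ be opposite points of an extremal generalized hexagon.  The formula
\[
        (B\alpha)_q=\sum_{\substack{p\in\mathcal P(x,y)\\ d(p,q)=2}}\alpha_p
        \qquad(q\in\mathcal P(y,x))
\]
defines a map $B:\Lambda(x,y)\to\Lambda(y,x)$ with $B\alpha\cdot B\alpha=s^3\,\alpha\cdot\alpha$.  Thus $A_{s-2}^{\,s^3+1}$ contains a similar sublattice with multiplier $s^3$.
\end{maintheorem}

For $s=2$ this lattice is zero, so the obstruction is invisible in rank $26$.  For larger $s$ it matters that the exponent $3$ is odd: over $\Q$, the multiplier can be reduced to $s$.  The argument then runs parallel to one for projective planes:
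\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}p{0.45\linewidth}@{\hspace{0.04\linewidth}}p{0.47\linewidth}@{}}
\toprule
Projective plane of order $s$ & Generalized hexagon of order $(s,s^3)$\\
\midrule
A point and a line not through it & Two opposite points\\
$s+1$ classes of $s-1$ points & $s^3+1$ classes of $s-1$ points\\
Incidence & Distance $2$\\
Two points lie on one line & The third-moment identity\\
Similarity of $A_{s-2}^{\,s+1}$, multiplier $s$ & Similarity of $A_{s-2}^{\,s^3+1}$, multiplier $s^3$\\
Descent from $s(s+1)$ squares & Descent from $s(s^3+1)$ squares\\
\bottomrule
\end{tabular}
\end{center}

The fourth moment gives further regularity.  For a point $z$ opposite $x$, the \emph{trace} $x^z$ is the set of neighbours of $x$ at distance $2$ from $z$.  It selects one of the $s$ points other than $x$ on every line through $x$, and so is a word of length $s^3+1$ over an alphabet of size $s$.

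\begin{maintheorem}\label{thm:traces}
Let $x$ be a point of an extremal generalized hexagon.  The $s^9$ traces $x^z$, counted with multiplicity, form an orthogonal array of strength $4$.  That is, any four neighbours of $x$ on four different lines lie in exactly $s^5$ of them.
\end{maintheorem}

Equality in the Haemers--Roos bound has long been known to force regularity of triples; see Haemers \cite{Haemers}, De Bruyn and Vanhove \cite{DBV}, and De Bruyn's combinatorial characterization of extremal hexagons \cite{DB}.  The product that we use is the Norton product of Cameron, Goethals, and Seidel \cite{CGS}, which Terwilliger has described for all $Q$-polynomial distance-regular graphs \cite{Terwilliger}.  Proposition~\ref{prop:operator} and the intersection number in Corollary~\ref{cor:design} are forms of this regularity, and we claim no priority for them.  The new step toward Theorem~\ref{thm:BR} is to isolate the square incidence structure between $\mathcal P(x,y)$ and $\mathcal P(y,x)$ and to use its arithmetic.  The final calculation is of the kind made by Bose and Connor for divisible designs \cite{BC}, and by Conway, Rains, and Sloane for similar sublattices \cite{CRS}.

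Section~\ref{sec:local} sets up the Euclidean representation, and Section~\ref{sec:cubic} evaluates its third moment.  Section~\ref{sec:similarity} proves Theorem~\ref{thm:similarity}, and Section~\ref{sec:descent} deduces Theorem~\ref{thm:BR}.  Section~\ref{sec:quartic} treats the fourth moment and Theorem~\ref{thm:traces}.

The three proofs need few outside results.  On the geometric side we use the elementary distance properties of a hexagon, recalled at the start of Section~\ref{sec:local}.  On the arithmetic side we use Witt cancellation, the four-square theorem, and the fact that an integer which is a sum of two rational squares is a sum of two integer squares \cite[Ch.~IV]{Serre}.

\section{Points, lines, and local root lattices}
\label{sec:local}

From now on $X$ is the point set of a generalized hexagon satisfying \eqref{eq:extremal}, and $X_j(x)$ is the set of points at distance $j$ from $x$.  We use the following standard consequences of the axioms \cite[Sec.~6.5]{BCN}.  Every line has a unique point nearest to a given point, and its other $s$ points are exactly one step farther away.  Two points at distance $2$ have a unique common neighbour.  The point graph is distance-regular of diameter $3$, and the numbers $k_j=|X_j(x)|$ are
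\[
 k_0=1,\qquad k_1=s(s^3+1),\qquad k_2=s^5(s^3+1),\qquad k_3=s^9.
\]
Hence $|X|=(s+1)(s^8+s^4+1)$.  Put
\[
        \omega(x,y)=(-1/s)^{d(x,y)}.
\]
Inserting the $k_j$ gives, for every $x$,
\begin{equation}\label{eq:power-sums}
\begin{gathered}
 \lambda:=\sum_z\omega(x,z)^2=\frac{(s^3+1)(s^2+s+1)}{s},\qquad
 \theta:=\sum_z\omega(x,z)^3=\frac{(s^3+1)(s-1)}{s^2},\\
 \sum_z\omega(x,z)^4=\frac{3(s^3+1)}{s^3}.
\end{gathered}
\end{equation}
Let $V\subset\R^X$ be the space of functions whose sum over every line is zero.

\begin{lemma}[the Euclidean representation]\label{lem:frame}
The space $V$ has dimension $m=s^5-s^3+s$.  It is spanned by unit vectors $v_x$, $x\in X$, with $(v_x,v_y)=\omega(x,y)$.  These satisfy $\sum_{x\in\ell}v_x=0$ for every line $\ell$, and
\begin{align}
 \sum_{z\in X_j(x)}v_z&=k_j(-1/s)^jv_x,\label{eq:sphere-sum}\\
 \sum_{z\in X}(a,v_z)(b,v_z)&=\lambda(a,b)\qquad(a,b\in V).\label{eq:second-moment}
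\end{align}
\end{lemma}

\begin{proof}
By the nearest-point property, the columns of the symmetric matrix $\Omega=(\omega(x,y))$ lie in $V$.  The adjacency matrix acts on $V$ as $-(t+1)$.  Each distance matrix is a polynomial in the adjacency matrix and hence also acts as a scalar.  Testing on a column of $\Omega$ shows that the scalar for distance $j$ is $k_j(-1/s)^j$.

Thus $\Omega$ acts on $V$ as $\lambda$, and $\Omega/\lambda$ is the orthogonal projection onto $V$.  Its trace is $|X|/\lambda=s(s^4-s^2+1)$.  The columns $v_x$ of $\Omega/\sqrt\lambda$ have all the stated properties.
\end{proof}

Fix a point $x$.  Let $S_x$ be the span of $v_x$ and the vectors $v_p$, $p\in X_1(x)$, and let $P_x$ be the orthogonal projection of $V$ onto $S_x$.  Call $\alpha\in\R^{X_1(x)}$ \emph{balanced} if its coordinates sum to zero on each line through $x$, and write
\[
        \widehat\alpha=\sum_{p\in X_1(x)}\alpha_pv_p,
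        \qquad
        W_x=\{\widehat\alpha:\alpha\text{ balanced}\}.
\]
The integral balanced vectors form the root lattice $A_{s-1}^{\,t+1}$.

\begin{lemma}[the local decomposition]\label{lem:local}
There is an orthogonal decomposition $V=\R v_x\oplus W_x\oplus S_x^\perp$, with summands of dimensions
\begin{equation}\label{eq:dimensions}
        1,\qquad (s-1)(s^3+1),\qquad s^4(s-1).
\end{equation}
For balanced $\alpha,\beta$ one has
\begin{equation}\label{eq:local-form}
        (\widehat\alpha,\widehat\beta)=\frac{s+1}{s}\,\alpha\cdot\beta.
\end{equation}
If $d(x,z)=2$ and $r$ is the common neighbour of $x$ and $z$, then
\begin{equation}\label{eq:projection-two}
        P_xv_z=-\frac1s\,v_r.
\end{equation}
If $d(x,z)=3$, then
\begin{equation}\label{eq:projection-three}
        P_xv_z=-\frac1{s^3}v_x+\frac1{s^2}\sum_{p\in x^z}\Bigl(v_p+\frac1sv_x\Bigr),
        \qquad
        \|P_xv_z\|^2=\frac{s^3-s+1}{s^4}.
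\end{equation}
\end{lemma}

\begin{proof}
Neighbours of $x$ on different lines are at distance $2$.  For balanced $\alpha$ this gives
\[
        (\widehat\alpha,v_x)=0,\qquad
        (\widehat\alpha,v_p)=\frac{s+1}{s}\,\alpha_p\quad(p\in X_1(x)),
\]
and \eqref{eq:local-form} follows.  For $p\ne x$ on a line $\ell$ through $x$, the vector
\[
        w_p=v_p+\frac1sv_x=v_p-\frac1s\sum_{p'\in\ell\setminus\{x\}}v_{p'}
\]
comes from a balanced vector supported on $\ell$, and $\|w_p\|^2=1-s^{-2}$.  Hence $S_x=\R v_x\oplus W_x$, which proves \eqref{eq:dimensions}.  By \eqref{eq:local-form}, $W_x$ is an orthogonal sum with one summand for each line through $x$.

Let $p$ be the point of $\ell$ nearest to $z$.  Then $(a,v_z)=\omega(p,z)(a,v_p)$ for every $a$ in the span of the points of $\ell$.  The component of $v_z$ in the summand belonging to $\ell$ is therefore $\omega(p,z)w_p$ if $p\ne x$, and zero if $p=x$.

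For $d(x,z)=2$, only the line $xr$ contributes, and $P_xv_z=s^{-2}v_x-w_r/s=-v_r/s$.  For $d(x,z)=3$, all $s^3+1$ lines contribute.  This gives the first formula in \eqref{eq:projection-three}, and its squared norm is $s^{-6}+s^{-4}(s^3+1)(1-s^{-2})$.
\end{proof}

\section{The third moment recovers the local projections}
\label{sec:cubic}

Define a commutative product on $V$ by
\begin{equation}\label{eq:product}
        a*b=\kappa\sum_{z\in X}(a,v_z)(b,v_z)v_z,
        \qquad \kappa=\frac{s^3}{s^3+1}.
\end{equation}
The form $(a*b,c)$ is symmetric in its three arguments.  For $s=2$, this is a multiple of the traceless Albert product in the form obtained in \cite{Hohn}.  Although the sum runs over the whole hexagon, multiplication by a point depends only on its neighbourhood.

\begin{proposition}[multiplication by a point]\label{prop:operator}
Multiplication by $v_x$ is the operator
\begin{equation}\label{eq:Lx}
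        L_xa=s^2(a,v_x)v_x-(s+1)P_xa+a.
\end{equation}
\end{proposition}

\begin{proof}
The operator $L_x$ defined by \eqref{eq:Lx} has the eigenvalues $s(s-1)$, $-s$, $1$ on the three summands of Lemma~\ref{lem:local}.  By \eqref{eq:dimensions},
\begin{equation}\label{eq:traces}
 \tr L_x=0,\qquad
 \tr L_x^2=s^3(s^3-1),\qquad
 \tr L_x^3=-s^4(s-1)(s^2-s+1).
\end{equation}
The same lemma gives the following values:
{\renewcommand{\arraystretch}{1.4}
\[
\begin{array}{c|cccc}
 d(x,z)&0&1&2&3\\ \hline
 \|P_xv_z\|^2&1&1&s^{-2}&(s^3-s+1)s^{-4}\\
 (v_z,L_xv_z)&s(s-1)&-(s-1)&(s-1)s^{-1}&-(s-1)s^{-2}
\end{array}
\]}
In every case,
\begin{equation}\label{eq:diagonal}
        (v_z,L_xv_z)=s(s-1)\,\omega(x,z).
\end{equation}

Let $C_x$ denote multiplication by $v_x$.  From \eqref{eq:product} and \eqref{eq:diagonal} we get
\[
 \tr(C_xL_x)=\kappa\sum_z\omega(x,z)(v_z,L_xv_z)=s(s-1)\kappa\lambda.
\]
Formula~\eqref{eq:sphere-sum} gives $\sum_{z'}\omega(z,z')^2v_{z'}=\theta v_z$, so that
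\[
 \tr C_x^2=\kappa^2\sum_{z,z'}\omega(x,z)\,\omega(z,z')^2\,\omega(z',x)
          =\kappa^2\theta\lambda.
\]
By \eqref{eq:power-sums}, $\kappa\theta=s(s-1)$ and $\kappa\lambda=s^2(s^2+s+1)$.  Consequently
\[
        \tr C_x^2=\tr(C_xL_x)=\tr L_x^2=s^3(s^3-1).
\]
The symmetric operator $C_x-L_x$ thus has $\tr(C_x-L_x)^2=0$, and must vanish.
\end{proof}

For $s=2$, the eigenspaces of $L_x$ have dimensions $1,9,16$, as in the Peirce decomposition of the trace-zero Albert space.  For every $s$, the product on $W_x$ is coordinatewise.

\begin{corollary}[the local product]\label{cor:local-product}
If $\alpha,\beta\in\R^{X_1(x)}$ are balanced, then
\[
        \widehat\alpha*\widehat\beta=s(s+1)\sum_{p\in X_1(x)}\alpha_p\beta_p\,v_p.
\]
\end{corollary}

\begin{proof}
Let $p,p'\in X_1(x)$.  If they lie on the same line through $x$, then $P_pv_{p'}=v_{p'}$.  Otherwise $P_pv_{p'}=-v_x/s$, by \eqref{eq:projection-two}.  Proposition~\ref{prop:operator} gives, respectively,
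\begin{align*}
 v_p*v_{p'}&=s(s+1)\delta_{pp'}v_p-s(v_p+v_{p'}),\\
 v_p*v_{p'}&=v_p+v_{p'}+\frac{s+1}{s}v_x.
\end{align*}
Multiply by $\alpha_p\beta_{p'}$ and let each of $p,p'$ run over one line.  Terms independent of $p$ or of $p'$ sum to zero, because $\alpha$ and $\beta$ are balanced.  Only the term containing $\delta_{pp'}$ remains.
\end{proof}

\section{Two opposite points generate a similar sublattice}
\label{sec:similarity}

We now evaluate the cubic form in two ways, once at $x$ and once at an opposite point $y$.  The first evaluation is diagonal in the coordinates at $x$.  The second involves the projection onto $S_y$.

\begin{proof}[Proof of Theorem~\ref{thm:similarity}]
Let $\alpha\in\Lambda(x,y)$.  Extend it by zero to a balanced vector on $X_1(x)$, and put $a=\widehat\alpha$.  Every $p$ in the support of $\alpha$ has $\omega(p,y)=-s^{-3}$.  Hence $(a,v_y)=0$, and Corollary~\ref{cor:local-product} together with \eqref{eq:local-form} gives
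\[
        (a*a,v_y)=-\frac{s+1}{s^2}\,\alpha\cdot\alpha=-\frac1s\|a\|^2.
\]
On the other hand, the symmetry of the cubic form and Proposition~\ref{prop:operator} give
\[
        (a*a,v_y)=(a,L_ya)=\|a\|^2-(s+1)\|P_ya\|^2.
\]
Comparing the two expressions, we obtain
\begin{equation}\label{eq:constant-angle}
        \|P_ya\|^2=\frac1s\|a\|^2.
\end{equation}

It remains to write $P_ya$ in coordinates.  For every $q\in X_1(y)$ put
\[
        \beta_q=\sum_{\substack{p\in\mathcal P(x,y)\\ d(p,q)=2}}\alpha_p.
\]
Each $p\in\mathcal P(x,y)$ is at distance $2$ from exactly one point of each line through $y$.  The sum of $\beta$ over such a line is therefore $\sum_p\alpha_p=0$, so $\beta$ is balanced.  Apply \eqref{eq:projection-three} at $y$ to each $v_p$.  The multiples of $v_y$ cancel, and
\begin{equation}\label{eq:Pya}
        P_ya=s^{-2}\,\widehat\beta.
\end{equation}

We claim that $\beta$ is supported on $\mathcal P(y,x)$.  Let $q\in X_1(y)$ have distance $2$ from $x$, and let $r$ be the common neighbour of $q$ and $x$.  Then $d(r,y)=2$, so $\alpha_r=0$, and all other points of the line $xr$ are at distance $2$ from $q$.  On any other line through $x$, the point nearest to $q$ is $x$, and the remaining points are opposite $q$.  Thus $\beta_q$ is the sum of $\alpha$ over the line $xr$, which is zero.

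Consequently $\beta=B\alpha\in\Lambda(y,x)$.  Substituting \eqref{eq:Pya} in \eqref{eq:constant-angle}, and using \eqref{eq:local-form} at both points, gives $\beta\cdot\beta=s^3\,\alpha\cdot\alpha$.
\end{proof}

The theorem has an incidence-geometric form, which is not needed for the descent.

\begin{corollary}[the divisible design]\label{cor:design}
With distance $2$ as incidence, $\mathcal P(x,y)$ and $\mathcal P(y,x)$ are the points and blocks of a symmetric divisible design.  It has $s^3+1$ classes of size $s-1$ and blocks of size $s^3$.  Two points of one class lie in no common block, and two points of different classes lie in $s^2+s+1$ common blocks.
\end{corollary}

\begin{proof}
The $t+1$ paths of length $3$ from $x$ to $y$ match the lines through $x$ with those through $y$.  Partition the incidence matrix $B$ accordingly.  The description of the points $q$ in the preceding proof, applied at both $x$ and $y$, shows that the diagonal blocks are zero and that the other blocks are permutation matrices of size $s-1$.

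Hence the diagonal blocks of $B^{\mathsf T}B$ equal $tI$, and each off-diagonal block is a sum of $t-1$ permutation matrices.  By Theorem~\ref{thm:similarity} and polarization, such a sum annihilates the vectors with coordinate sum zero.  All its entries therefore equal $(t-1)/(s-1)=s^2+s+1$.
\end{proof}

\section{The rational descent and nonexistence}
\label{sec:descent}

A \emph{multiplier} of a rational quadratic space $U$ is a number $\mu\in\Q^\times$ for which some linear automorphism of $U$ multiplies all norms by $\mu$.  Equivalently, $U\cong\mu U$, where $\mu U$ denotes $U$ with its form scaled by $\mu$.  We write $I_n$ for the sum of $n$ squares over $\Q$.

\begin{lemma}[completion to a sum of squares]\label{lem:completion}
If $s$ is a multiplier of $A_{s-2}^{\,n}\otimes\Q$, then it is a multiplier of $I_{sn}$.
\end{lemma}

\begin{proof}
The lattice $A_{s-2}$ is the orthogonal complement of the all-one vector in $\Z^{s-1}$.  Hence
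\[
        I_s\cong(A_{s-2}\otimes\Q)\oplus F,
        \qquad F(\xi,\eta)=\xi^2+(s-1)\eta^2.
\]
The identity
\[
        F\bigl(\xi-(s-1)\eta,\ \xi+\eta\bigr)=s\,F(\xi,\eta)
\]
shows that $s$ is a multiplier of $F$.  It is therefore a multiplier of $(A_{s-2}^{\,n}\otimes\Q)\oplus F^n\cong I_{sn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BR}]
The case $s=1$ is trivial, and by duality we may assume \eqref{eq:extremal}.  Choose two opposite points and identify both lattices in Theorem~\ref{thm:similarity} with $A_{s-2}^{\,s^3+1}$.  The rational map $B/s$ multiplies norms by $s$.  By Lemma~\ref{lem:completion},
\[
        I_N\cong sI_N,\qquad N=s(s^3+1).
\]
If $s\equiv1$ or $2\pmod4$, then $N\equiv2\pmod4$.

By the four-square theorem there is a rational quaternion of norm $s$, and multiplication by it shows that $I_4\cong sI_4$.  Cancelling $(N-2)/4$ copies of this space by Witt's theorem leaves $I_2\cong sI_2$.  Thus $s$ is a sum of two rational squares, and hence of two integer squares.
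\end{proof}

\begin{corollary}[excluded intersection arrays]\label{cor:arrays}
For a set of positive integers $s$ of natural density $1/2$, which contains all $s\equiv6\pmod8$, there is no generalized hexagon of order $(s,s^3)$ and no distance-regular graph with intersection array
\[
        \{s(s^3+1),\,s^4,\,s^4;\ 1,\,1,\,s^3+1\}.
\]
\end{corollary}

\begin{proof}
The sums of two squares have density zero, and none is congruent to $6$ modulo $8$.  A distance-regular graph with the displayed array is the point graph of a generalized hexagon of order $(s,s^3)$, with the maximal cliques as lines \cite[Sec.~6.5]{BCN}.  Now apply Theorem~\ref{thm:BR}.
\end{proof}

\begin{remark}[the scope of the obstruction]
Theorem~\ref{thm:BR} does not show that $s$ must be a prime power.  If $s\equiv0$ or $3\pmod4$, then $4\mid N$ and the descent gives no condition.  The smallest values of $s$ for which existence is left undecided are $10$, $12$, and $15$.  The argument says nothing about the orders $(s,s)$, since the agreement of the three traces in the proof of Proposition~\ref{prop:operator} uses $t=s^3$.
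\end{remark}

\section{The fourth moment and the traces}
\label{sec:quartic}

For $s=2$ the vectors $\pm v_x$ form a spherical $5$-design, so that their fourth moment is a multiple of $\|a\|^4$; this identity is central in \cite{Hohn}.  For general $s$ the fourth moment is determined by the norm together with the product.

\begin{proposition}[the quartic identity]\label{prop:quartic}
For every $a\in V$,
\[
        \sum_{z\in X}(a,v_z)^4
        =\frac{3(s+1)}{s^5}\Bigl(\|a*a\|^2+s^3\|a\|^4\Bigr).
\]
\end{proposition}

\begin{proof}
Consider the symmetric tensors
\begin{align*}
 Q(a_1,a_2,a_3,a_4)&=\sum_z(a_1,v_z)(a_2,v_z)(a_3,v_z)(a_4,v_z),\\
 T(a_1,a_2,a_3,a_4)&=(a_1*a_2,a_3*a_4)+(a_1*a_3,a_2*a_4)+(a_1*a_4,a_2*a_3),\\
 G(a_1,a_2,a_3,a_4)&=(a_1,a_2)(a_3,a_4)+(a_1,a_3)(a_2,a_4)+(a_1,a_4)(a_2,a_3).
\end{align*}
Put $R=T+s^3G$ and $D=Q-(s+1)s^{-5}R$.  We show that $D$ is orthogonal to $Q$, $G$, and $T$ for the standard scalar product on tensors.  Since $D$ lies in their span, this gives $D=0$.

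Let $(e_i)$ be an orthonormal basis of $V$.  By \eqref{eq:second-moment} and \eqref{eq:product},
\begin{align*}
 \langle D,Q\rangle&=\sum_xD(v_x,v_x,v_x,v_x),\\
 \langle D,G\rangle&=\frac3\lambda\sum_x\sum_iD(v_x,v_x,e_i,e_i),\\
 \langle D,T\rangle&=3\kappa\sum_x\sum_iD(v_x,v_x,e_i,L_xe_i).
\end{align*}
Fix $x$.  By \eqref{eq:power-sums} and \eqref{eq:diagonal}, the three corresponding contractions of $Q$ are
\begin{equation}\label{eq:Q-contractions}
        \frac{3(s^3+1)}{s^3},\qquad \lambda,\qquad s(s-1)\theta.
\end{equation}
By \eqref{eq:traces} and $v_x*v_x=s(s-1)v_x$, those of $R$ are
\begin{align*}
 3s^2(s-1)^2+3s^3&=3s^2(s^2-s+1),\\
 2\tr L_x^2+s^3(m+2)&=s^4(s^4+s^2+1),\\
 s(s-1)\tr L_x^2+2\tr L_x^3+2s^4(s-1)&=s^4(s-1)^2(s^2-s+1).
\end{align*}
Multiplying these by $(s+1)s^{-5}$ gives exactly \eqref{eq:Q-contractions}.  All three scalar products therefore vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traces}]
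Let $\ell_1,\ldots,\ell_j$ be distinct lines through $x$, where $1\le j\le4$.  For $z\in X_3(x)$, let $p_i(z)$ be the point of $x^z$ on $\ell_i$.  Every function on $\ell_i\setminus\{x\}$ is the sum of a constant and a balanced function.  It thus suffices to prove
\begin{equation}\label{eq:orthogonal-array}
        \sum_{z\in X_3(x)}\ \prod_{i=1}^j\alpha_i\bigl(p_i(z)\bigr)=0
\end{equation}
whenever each $\alpha_i$ is balanced and supported on $\ell_i$.  For $j=1$ this holds because every point of $\ell_1\setminus\{x\}$ occurs as $p_1(z)$ exactly $s^2t^2$ times.

Let $j\ge2$ and put $a_i=\widehat\alpha_i$.  The proof of Lemma~\ref{lem:local} gives
\[
        (a_i,v_z)=\frac{s+1}{s^3}\,\alpha_i\bigl(p_i(z)\bigr)
        \qquad(z\in X_3(x)).
\]
If $d(x,z)\le2$, then $x$ is the point nearest to $z$ on all but at most one of the lines, so $\prod_i(a_i,v_z)=0$.  Up to a non-zero factor, the left side of \eqref{eq:orthogonal-array} is therefore the moment $\sum_{z\in X}\prod_i(a_i,v_z)$.

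For $i\ne i'$ we have $(a_i,a_{i'})=0$ by \eqref{eq:local-form}, and $a_i*a_{i'}=0$ by Corollary~\ref{cor:local-product}.  The moment now vanishes by \eqref{eq:second-moment} for $j=2$, by \eqref{eq:product} for $j=3$, and by the polarized form of Proposition~\ref{prop:quartic} for $j=4$.
\end{proof}

\end{document}
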